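\documentclass[12pt]{amsproc}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{enumerate}

\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Ecal{{\mathcal E}}
\def\Ical{{\mathcal I}}
\def\Jcal{{\mathcal J}}
\def\Ocal{{\mathcal O}}
\def\Vcal{{\mathcal V}}
\def\Kbar{{\bar K}}
\def\Ubar{{\bar U}}
\def\eps{\varepsilon}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
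\newtheorem{rem}{Remark}

\begin{document}

\title[Counting twists with good reduction]{A sharp uniform Shafarevich bound for twists of rational morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Stout proved that a morphism $\phi:\PP^n\to\PP^n$ of degree $d\geq 2$ over a number field $K$ has only finitely many twists with good reduction outside a finite set of places $S$. We prove that it has at most $D^{c}d^{\rho}$ such twists. Here $D$ is twice the absolute discriminant of $K$ times the norms of the primes in $S$, the constant $c$ depends only on $n$, and $\rho\leq n|S|$ is an explicit rank of $S$-units. The exponent $\rho$ is optimal for every $n$, $K$ and $S$, and a power of $D$ is necessary. When $|S|\geq 2$ we also find the best asymptotic coefficient of $d^\rho$, up to a factor depending only on $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

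Throughout, $K$ is a number field and $S$ is a finite set of its places, containing the infinite ones. By theorems of Shafarevich and Faltings, the abelian varieties over $K$ of a given dimension with good reduction outside $S$ fall into finitely many $K$-isomorphism classes. Monic polynomials with integral coefficients show that nothing so strong holds for morphisms $\PP^n\to\PP^n$ of a given degree.

One way to recover finiteness is to ask for good reduction of some additional structure. Szpiro and Tucker \cite{SzpiroTucker}, Petsche \cite{Petsche}, and Szpiro and West \cite{SzpiroWest} impose conditions on the critical points. Silverman \cite{SilvermanPortrait} and Juul, Krieger, Looper and Mavraki \cite{JKLM} impose conditions on marked points. Another way, proposed by Silverman in \cite{SilvermanModuli}, is to keep the usual notion of good reduction and to stay inside one $\Kbar$-isomorphism class. This is the setting of the present paper.

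Let $\phi:\PP^n\to\PP^n$ be a morphism of degree $d\geq2$ defined over $K$, and put $\phi^f=f\circ\phi\circ f^{-1}$ for $f\in\PGL_{n+1}(\Kbar)$. If $\psi=\phi^f$ is again defined over $K$, its $\PGL_{n+1}(K)$-conjugacy class $[\psi]_K$ is called a \emph{twist} of $\phi$. Set
\[
\Vcal(\phi,S)=\{\text{twists of $\phi$ with good reduction at every } v\notin S\}.
\]
Stout \cite{Stout} answered Silverman's question by proving that $\Vcal(\phi,S)$ is finite; see also \cite[\S12]{Survey}. His proof enlarges $S$ by primes that depend on the preperiodic points of $\phi$, so it gives no bound that is uniform in $\phi$.

Javanpeykar and Loughran \cite[Theorem 4.10]{JL} proved a parallel result for complete intersections from the Hermite--Minkowski theorem. That argument can be combined with Levy's bound \cite{Levy} for the order of $\Aut(\phi)$ to bound $|\Vcal(\phi,S)|$ in terms of $n,d,K,S$. However, it counts fields whose degree grows with $d$, and it adds to $S$ the primes dividing $|\Aut(\phi)|$. For $\phi(z)=z^d$ the second step alone rules out an estimate that is polynomial in $d$. We know of no earlier estimate for the growth of $|\Vcal(\phi,S)|$ with $d$.

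We determine the exact order of growth. Write $s=|S|$ and
\[
D=2\,|\Delta_K|\prod_{v\in S,\ v\nmid\infty}Nv,
\]
where $\Delta_K$ is the discriminant of $K$ and $Nv$ is the norm of $v$. For an \'etale $K$-algebra $E$, that is, a finite product of finite extensions of $K$, let $\Ocal_{E,S}$ be the integral closure in $E$ of the ring $\Ocal_S$ of $S$-integers. Let $\Ecal$ be the finite set of isomorphism classes of \'etale $K$-algebras of dimension $n+1$ that are unramified outside $S$. Define
\[
r(E)=\rank\bigl(\Ocal_{E,S}^\times/\Ocal_S^\times\bigr),\qquad
\rho=\rho(n,K,S)=\max_{E\in\Ecal}r(E).
\]
Dirichlet's unit theorem gives $r(K^{n+1})=n(s-1)$ and
\[
n(s-1)\leq\rho\leq ns.
\]
Equality holds on the right exactly when $\Ecal$ contains a field in which every place of $S$ splits completely. Our main result is the following.

\begin{thm}\label{MainThm}
For each $n\geq1$ there is a constant $c=c(n)$ such that, for all $K$ and $S$ and every morphism $\phi:\PP^n\to\PP^n$ of degree $d\geq2$ defined over $K$,
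\[
|\Vcal(\phi,S)|\leq D^{c}\,d^{\rho}.
\]
The exponent $\rho$ is optimal for every $n$, $K$ and $S$: for all $d\geq 2$, the power map $(x_0^d:\cdots:x_n^d)$ has at least $(d-1)^\rho/(n+1)!$ twists with good reduction outside $S$. Moreover, the upper bound is false for any $c<n/2$.
\end{thm}

For large $d$ we can identify the true dependence on $K$ and $S$ as well. Let $N(d)$ be the maximum of $|\Vcal(\phi,S)|$ over all morphisms $\phi:\PP^n\to\PP^n$ of degree $d$ defined over $K$. For $E\in\Ecal$ put
\[
h(E)=\bigl|\coker(\Pic\Ocal_S\to\Pic\Ocal_{E,S})\bigr|,\qquad
\omega(E)=\bigl|(E^\times/K^\times)_{\mathrm{tors}}\bigr|,
\]
and let
\[
\kappa=\sum_{E\in\Ecal,\ r(E)=\rho}\frac{h(E)\,\omega(E)}{|\Aut_K(E)|}.
\]

\begin{thm}\label{LeadingThm}
For each $n\geq 1$ there is a constant $C=C(n)$ such that, for all $K$ and $S$ with $|S|\geq2$,
\[
\kappa\ \leq\ \limsup_{d\to\infty}\frac{N(d)}{d^{\rho}}\ \leq\ C\kappa .
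\]
\end{thm}

Theorem \ref{MainThm} also decides when the degree can be dropped from the bound.

\begin{cor}\label{BoundedCor}
The function $N(d)$ is bounded if and only if $|S|=1$ and $K$ has no extension of degree $2,\ldots,n+1$ unramified at all finite places. In particular, for a morphism of $\PP^n$ over $\QQ$ of degree at least $2$, the number of twists with everywhere good reduction is bounded in terms of $n$ alone.
\end{cor}

For example, take $n=1$. If $K=\QQ$, then $\rho=s-1$, because every quadratic field is ramified at some prime. If $K=\QQ(\sqrt{-5})$ and $s=1$, then $\rho=1$, because $K(\sqrt{-1})/K$ is unramified. In the second case $N(d)$ grows linearly although $\Ocal_S^\times$ is finite.

The upper bounds are proved as follows. Jordan's theorem gives a normal subgroup $A$ of $\Aut(\phi)$ which lies in a torus and whose index is bounded in terms of $n$. This divides $\Vcal(\phi,S)$ into at most $D^{O(1)}$ families, each of which embeds in a Selmer group attached to $A$. Two facts control the size of that group. First, since $\phi$ has no base points, the characters of $A$ satisfy relations of length about $d$. Second, good reduction forces the torus to be unramified outside $S$, except in directions in which $A$ has bounded exponent. The resulting Diophantine problem is solved in Section \ref{DiophantineSection}, and the theorems are deduced in Section \ref{MainSection}.

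Like Stout, we rely on a lemma of Petsche, Szpiro and Tepper \cite{PST}. Decomposing $\Kbar^{n+1}$ under a group of automorphisms and applying Hilbert's Theorem 90 is a step in the work of Doyle and Silverman \cite{DoyleSilverman} on fields of definition. Our use of Jordan's theorem is in the spirit of Bresciani's degree-independent form \cite{Bresciani} of their result.

\section{Preliminaries}\label{Preliminaries}

We fix $n\geq 1$ and put $m=(n+1)!$, $k=[K:\QQ]$ and $G_K=\Gal(\Kbar/K)$. Implied constants depend only on $n$, unless subscripts list the quantities on which they depend. All Galois actions and cocycles are continuous.

\subsection{Review of good reduction.}
A morphism $\phi:\PP^n\to\PP^n$ of degree $d$ has a \emph{lift} $\Phi$, which is an $(n+1)$-tuple of forms of degree $d$ without a common nontrivial zero over $\Kbar$. The lift is unique up to a scalar. We use the definition of good reduction from \cite[\S2]{Stout}.

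\begin{dfn}
Let $\phi$ be defined over $K$ and let $v$ be a finite place. A \emph{good chart} for $\phi$ at $v$ is a matrix $g\in\GL_{n+1}(K)$ such that $\phi^g$ has a $v$-integral lift whose reduction has no nontrivial zero over the algebraic closure of the residue field. If a good chart exists, $\phi$ has \emph{good reduction} at $v$.
\end{dfn}

For a finite place $w$ of $\Kbar$, let $\Ocal_w\subset\Kbar$ be its valuation ring and let $\|\cdot\|_w$ be the maximum norm on $\Kbar^{n+1}$.

\begin{lem}[Petsche--Szpiro--Tepper]\label{PSTLemma}
Let $\phi$ and $\psi=\phi^f$ be defined over $K$ and of degree $d\geq2$, where $f\in\GL_{n+1}(\Kbar)$. If $g$ and $g'$ are good charts at $v$ for $\phi$ and $\psi$, then $g'fg^{-1}\in\Kbar^\times\GL_{n+1}(\Ocal_w)$ for every $w\mid v$.
\end{lem}

\begin{proof}
Let $\Phi$ and $\Psi$ be lifts of $\phi^g$ and $\psi^{g'}$ as in the definition. As $d\geq 2$, some scalar multiple $u$ of $g'fg^{-1}$ satisfies $u\circ\Phi\circ u^{-1}=\Psi$. By \cite[Lemma 6]{PST}, a matrix conjugating one such lift to another lies in $\GL_{n+1}(\Ocal_w)$.
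\end{proof}

\subsection{Review of twists and finite groups.}
For $d\geq2$, the group $\Aut(\phi)=\{f\in\PGL_{n+1}(\Kbar):\phi^f=\phi\}$ is finite \cite[Proposition 8]{PST}. Suppose that $\phi$ is defined over $K$. Then $\Aut(\phi)$ is stable under $G_K$, and $\phi^f$ is defined over $K$ if and only if the cocycle $\sigma\mapsto f^{-1}\sigma(f)$ takes values in $\Aut(\phi)$.

We need three classical facts about finite groups.
\begin{enumerate}[(F1)]
\item There is a constant $J=J(n)$ such that every finite subgroup of $\GL_{n+1}(\Kbar)$ has a characteristic abelian subgroup of index at most $J$. Indeed, Jordan's theorem \cite[\S36]{CurtisReiner} gives an abelian subgroup of bounded index. The Chermak--Delgado theorem \cite[Theorem 1.41]{Isaacs} replaces it by a characteristic one, at the cost of squaring the bound.
\item If $\Gamma$ is finite, the $\Gamma$-stable lattices in a given rational representation of $\Gamma$ form finitely many isomorphism classes. This is the Jordan--Zassenhaus theorem \cite[\S79]{CurtisReiner}.
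\item If a $\Gamma$-module $Z$ is generated by $b$ elements as an abelian group, then $|H^1(\Gamma,Z)|\leq|\Gamma|^{b|\Gamma|}$. Indeed, $H^1(\Gamma,Z)$ is a subquotient of $Z^{|\Gamma|}$ killed by $|\Gamma|$.
\end{enumerate}

\subsection{Review of number fields with restricted ramification.}
Minkowski's bound gives $|\Delta_K|\geq2^{k-1}$. Hence
\[
2^k\leq D\qquad\text{and}\qquad 2^s\leq D,
\]
which we use without further comment. The next lemma is a quantitative form of the Hermite--Minkowski theorem; compare \cite{EV}. We include a proof because we need uniformity in $K$.

\begin{lem}\label{Hermite}
Let $\ell\geq1$. At most $D^{O_\ell(1)}$ extensions $L\subset\Kbar$ of $K$ have degree $\ell$ and are unramified outside $S$, and each has class number at most $D^{O_\ell(1)}$. Consequently, at most $D^{O_\ell(1)}$ homomorphisms from $G_K$ to a given group of order $\ell$ are unramified outside $S$.
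\end{lem}

\begin{proof}
By the Dedekind--Hensel bound \cite[III.2.6]{Neukirch}, the different of $L/K$ divides $\ell!$ times the product of the primes in $S$. Thus $|\Delta_L|\leq\Delta$, where $\Delta=((\ell!)^kD)^\ell=D^{O_\ell(1)}$. Every ideal class contains an integral ideal of norm at most $\Delta^{1/2}$. So the class number is at most $\Delta\,\zeta_L(2)\leq 2^{\ell k}\Delta$.

Define the size of an algebraic number to be the largest absolute value of its conjugates. The successive minima $\lambda_1\leq\cdots\leq\lambda_{\ell k}$ of the ring of integers of $L$ for this norm are at least $1$. By Minkowski's second theorem their product is at most $\Delta^{1/2}$. Hence $\lambda_{\lfloor\ell k/2\rfloor+1}\leq R$, where $R=\Delta^{1/(\ell k)}$. The integers of size at most $R$ therefore generate a subfield of degree greater than $[L:\QQ]/2$, which must be $L$.

At most $\ell$ of these integers suffice to generate $L$ over $K$. Some linear combination of them with integer coefficients in $[0,\ell^2]$ is a primitive element, since the coefficients need only avoid the zeros of a nonzero polynomial of degree less than $\ell^2$. The coefficients of its minimal polynomial over $K$ are integers of size at most $R'=(2\ell^3R)^\ell$. Distinct integers of $K$ differ by an element of size at least $1$, so a comparison of volumes shows that at most $(2R'+1)^k$ of them have size at most $R'$. The number of fields $L$ is thus at most $\ell(3R')^{k\ell}=D^{O_\ell(1)}$.

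Finally, a homomorphism as in the statement cuts out a field of degree at most $\ell$, and each field arises from $O_\ell(1)$ homomorphisms.
\end{proof}

Let $S'$ be obtained from $S$ by adding the finite places that are ramified over $\QQ$ or have residue characteristic at most $\max(J,m+1)$. Replacing $S$ by $S'$ replaces $D$ by a number that is at most $D^{O(1)}$. So Lemma \ref{Hermite} applies to $S'$, with bounds $D^{O(1)}$, whenever $\ell=O(1)$. We use $S'$ only in this way. Units and ideals will always be taken with respect to $S$.

For a finite $G_K$-set $I$, let $E_I$ be the $K$-algebra of equivariant maps $I\to\Kbar$. The assignment $I\mapsto E_I$ is an anti-equivalence between finite $G_K$-sets and \'etale $K$-algebras. The algebra $E_I$ is unramified at $v$ if and only if the inertia groups above $v$ act trivially on $I$.

\section{A Diophantine estimate}\label{DiophantineSection}

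In this section $I$ is a nonempty $G_K$-set with $|I|\leq n+1$. Let $L$ be the fixed field of the kernel of the action, and let $\Gamma=\Gal(L/K)\subset\Sym(I)$. Then $|\Gamma|$ divides $m$. Write $(\eps_i)_{i\in I}$ for the standard basis of $\ZZ^I$, and put
\[
X=\Bigl\{\sum x_i\eps_i\in\ZZ^I:\sum x_i=0\Bigr\}.
\]
A map $M:I\to I$ induces an endomorphism $\eps_i\mapsto\eps_{M(i)}$ of $\ZZ^I$, also denoted $M$. It preserves $X$ and has operator norm $1$ for the $\ell^1$-norm.

Let $U=\Ocal_{L,S}^\times$, let $\mu$ be its torsion subgroup, and put $\Ubar=U/\mu$. Let $\Ical$ be the group of fractional ideals of $\Ocal_{L,S}$. A subscript $\QQ$ denotes the tensor product with $\QQ$. Define
\begin{align*}
h(I)&=\bigl|\coker\bigl(\Hom_\Gamma(X,L^\times)\to\Hom_\Gamma(X,\Ical)\bigr)\bigr|,\\
\omega(I)&=|\Hom_\Gamma(X,\mu)|.
\end{align*}

\begin{lem}\label{Invariants}
\begin{enumerate}[(a)]
\item For every rational representation $Z$ of $\Gamma$ we have $\dim\Hom_\Gamma(Z,U_\QQ)\leq s\dim Z$. If $Z$ is the space of vectors with sum zero in $\QQ^{I'}$, for a nonempty finite $\Gamma$-set $I'$, then this dimension equals $r(E_{I'})$.
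\item If $L/K$ is unramified outside $S'$, then $h(I)\omega(I)\leq D^{O(1)}$.
\item If $E_I\in\Ecal$, then $h(I)=h(E_I)$ and $\omega(I)=\omega(E_I)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The logarithmic embedding places $U\otimes\RR$ inside $\bigoplus_{v\in S}\RR[\Gamma/\Gamma_v]$, where $\Gamma_v$ is a decomposition group. Frobenius reciprocity gives the inequality. The equality follows from $\QQ^{I'}=Z\oplus\QQ$, since $\Hom_\Gamma(\ZZ^{I'},U)=\Ocal_{E_{I'},S}^\times$ and $U^\Gamma=\Ocal_S^\times$.

(b) Let $\Ical_0=L^\times/U$ be the group of principal ideals. The index of $\Hom_\Gamma(X,\Ical_0)$ in $\Hom_\Gamma(X,\Ical)$ is at most $|\Pic\Ocal_{L,S}|^n$, which is at most $D^{O(1)}$ by Lemma \ref{Hermite}. The cokernel of $\Hom_\Gamma(X,L^\times)\to\Hom_\Gamma(X,\Ical_0)$ embeds in $H^1(\Gamma,\Hom(X,U))$. As $U$ is generated by $sm$ elements, (F3) bounds the order of this group by $m^{nsm^2}\leq D^{O(1)}$. Finally, $\omega(I)\leq|\mu|^n\leq(2m^2k^2)^n$.

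(c) For any $\Gamma$-module $Z$ we have $\Hom(X,Z)=Z^I/Z$, with $Z$ embedded diagonally. Hilbert's Theorem 90 gives $\Hom_\Gamma(X,L^\times)=E_I^\times/K^\times$, which proves the claim about $\omega$. Since $\Ical$ is a permutation module, $H^1(\Gamma,\Ical)=0$, and so $\Hom_\Gamma(X,\Ical)=(\Ical^I)^\Gamma/\Ical^\Gamma$. Since $L/K$ is unramified outside $S$, the groups $(\Ical^I)^\Gamma$ and $\Ical^\Gamma$ are the groups of invertible fractional ideals of $\Ocal_{E_I,S}$ and of $\Ocal_S$. This proves the claim about $h$.
\end{proof}

The next definition isolates what we shall prove about automorphisms of a morphism with good reduction.

\begin{dfn}
Let $d\geq2$. A $\Gamma$-stable subgroup $Y\subset X$ is \emph{$d$-admissible} if it satisfies the following two conditions.
\begin{enumerate}
\item There is a map $M:I\to I$, not necessarily equivariant, such that $(d-M)X\subset Y$.
\item Let $v\notin S$ have residue characteristic $p$ and ramification index $e_v$ over $\QQ$. If $\sigma$ lies in an inertia group above $v$ and $\sigma i\neq i$, then $\eps_i-\eps_{\sigma i}$ has order $p^j$ in $X/Y$, where $j\geq1$ and $(p-1)p^{j-1}\leq me_v$.
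\end{enumerate}
\end{dfn}

Let $Y$ be $d$-admissible. By (1), it has finite index in $X$. By (2), the extension $L/K$ is unramified outside $S'$, because $e_v=1$ and $p-1>m$ for $v\notin S'$.

\begin{dfn}
Consider the group of those $u\in\Hom_\Gamma(Y,L^\times)$ for which the map $y\mapsto u(y)\Ocal_{L,S}$ extends to a homomorphism $X\to\Ical$. The \emph{Selmer group} $\Sel(Y)$ is the quotient of this group by the image of $\Hom_\Gamma(X,L^\times)$.
\end{dfn}

We measure $\Sel(Y)$ using the two full lattices
\[
\Lambda=\Hom_\Gamma(X,\Ubar)\ \subset\ \Lambda'=\Hom_\Gamma(Y,\Ubar)
\]
in the vector space $\Hom_\Gamma(X_\QQ,U_\QQ)$.

\begin{lem}\label{SelIndex}
There is a constant $C_1=C_1(n)$ such that
\[
|\Sel(Y)|\leq C_1\,h(I)\,\omega(I)\,[\Lambda':\Lambda].
\]
\end{lem}

\begin{proof}
Since $\Ical$ is torsion-free, the extension $X\to\Ical$ attached to $u$ is unique and equivariant. It defines a homomorphism from $\Sel(Y)$ to the cokernel whose order is $h(I)$. Every class in the kernel has a representative with values in $U$. So the kernel is a quotient of
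\[
Q=\coker\bigl(\Hom_\Gamma(X,U)\to\Hom_\Gamma(Y,U)\bigr).
\]
The map $\Hom_\Gamma(Y,U)\to\Lambda'$ has kernel $\Hom_\Gamma(Y,\mu)$, and the cokernel of $\Hom_\Gamma(X,U)\to\Lambda$ embeds in $H^1(\Gamma,\Hom(X,\mu))$. Therefore
\[
|Q|\leq|\Hom_\Gamma(Y,\mu)|\cdot[\Lambda':\Lambda]\cdot|H^1(\Gamma,\Hom(X,\mu))|.
\]
The last factor is $O(1)$ by (F3), because $\mu$ is cyclic. For given $n$ there are only finitely many pairs $(\Gamma,X)$, and by (F2) each allows only finitely many isomorphism classes of $\Gamma$-modules $Y$. Hence there is an equivariant injection $X\to Y$ with cokernel of order $O(1)$. It induces a map $\Hom_\Gamma(Y,\mu)\to\Hom_\Gamma(X,\mu)$ with kernel of order $O(1)$. So the first factor is $O(\omega(I))$.
\end{proof}

Call $I$ \emph{extremal} if $E_I\in\Ecal$ and $r(E_I)=\rho$. An extremal set has exactly $n+1$ elements.

\begin{thm}\label{SelThm}
Let $Y\subset X$ be $d$-admissible.
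\begin{enumerate}[(a)]
\item We have $|\Sel(Y)|\leq D^{O(1)}d^\rho$.
\item If $s\geq2$ and $I$ is not extremal, then $|\Sel(Y)|=O_{n,K,S}(d^{\rho-1})$.
\item If $s\geq 2$ and $I$ is extremal, then
\[
|\Sel(Y)|\leq C_1h(E_I)\omega(E_I)\,d^\rho+O_{n,K,S}(d^{\rho-1}).
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{Invariants} and \ref{SelIndex}, it remains to estimate $[\Lambda':\Lambda]$. Let $\theta$ be an equivariant automorphism of $X_\QQ$ with $\theta X\subset Y$. Then $\theta^*:u\mapsto u\circ\theta$ is an automorphism of $\Hom_\Gamma(X_\QQ,U_\QQ)$ which carries $\Lambda'$ into $\Lambda$. Hence
\begin{equation}\label{DetBound}
[\Lambda':\Lambda]\leq[\Lambda':\theta^*\Lambda']=|\det\theta^*|.
\end{equation}
We construct two such maps $\theta$.

Take $M$ as in condition (1), and put $\bar M=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma M\gamma^{-1}$. This operator is equivariant and has norm at most $1$. So the eigenvalues of $d-\bar M$ are nonzero and have absolute value at most $2d$. Since $Y$ is $\Gamma$-stable, $m(d-\bar M)X\subset Y$.

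Let $\Gamma_0$ be the normal subgroup of $\Gamma$ generated by all inertia groups above places outside $S$. Put $I_1=\Gamma_0\backslash I$ and $b=|I|-|I_1|\leq n$. Let $X_0\subset X$ be generated by the vectors $\eps_i-\eps_{\gamma i}$ with $\gamma\in\Gamma_0$; it has rank $b$. Form a graph on $I$ by joining $i$ to $\sigma i$ whenever $\sigma$ lies in one of these inertia groups. Its components are the $\Gamma_0$-orbits, so the $b$ edges of a spanning forest give a basis of $X_0$. By condition (2), each basis vector has order at most $2mk$ in $X/Y$. Thus
\[
qX_0\subset Y\quad\text{for some positive integer}\quad q\leq(2mk)^n\leq D^{O(1)}.
\]

The projector $P=|\Gamma_0|^{-1}\sum_{\gamma\in\Gamma_0}\gamma$ commutes with $\Gamma$ and with $\bar M$. It splits $X_\QQ$ as $Z_0\oplus Z_1$, where $Z_0=(X_0)_\QQ$ is its kernel and $Z_1$ is its image. The representation $Z_1$ is isomorphic to the space of vectors with sum zero in $\QQ^{I_1}$. Put $r_j=\dim\Hom_\Gamma(Z_j,U_\QQ)$. Lemma \ref{Invariants}(a) gives
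\[
r_0\leq sb,\qquad r_0+r_1\leq sn,\qquad r_1=r(E_{I_1}).
\]
The algebra $E_{I_1}\times K^{n+1-|I_1|}$ lies in $\Ecal$, so
\begin{equation}\label{RankBound}
r_1+(s-1)(n+1-|I_1|)\leq\rho.
\end{equation}

Since $mPX\subset X$ and $m(1-P)X\subset X_0$, we may apply \eqref{DetBound} to both
\[
\theta=m(d-\bar M)\qquad\text{and}\qquad\theta=m^2(d-\bar M)P+mq(1-P).
\]
In each case the eigenvalues of $\theta^*$ on $\Hom_\Gamma(Z_j,U_\QQ)$ are among those of $\theta$ on $Z_j$. The two resulting bounds are $(2md)^{r_0+r_1}$ and $(2m^2d)^{r_1}(mq)^{r_0}$. Together they give
\begin{equation}\label{IndexBound}
[\Lambda':\Lambda]\leq(2m^2)^{sn}\,d^{r_1}\min(d,q)^{sb}.
\end{equation}

To prove (a), note that $\min(d,q)^{sb}\leq q^{b}d^{(s-1)b}$ and $b\leq n+1-|I_1|$. By \eqref{RankBound}, the right side of \eqref{IndexBound} is at most $(2m^2)^{sn}q^nd^\rho\leq D^{O(1)}d^\rho$.

To prove (b), note that \eqref{IndexBound} also gives $[\Lambda':\Lambda]=O_{n,K,S}(d^{r_1})$. If $|I_1|\leq n$, then $r_1\leq\rho-1$ by \eqref{RankBound}. If $|I_1|=n+1$, then $I=I_1$ and $E_I\in\Ecal$, and $r_1=r(E_I)\leq\rho-1$ because $I$ is not extremal.

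To prove (c) we avoid averaging. The lattice $\Lambda$ has rank $\rho$ and is saturated in the free abelian group $\Hom(X,\Ubar)$. Choose a $\ZZ$-linear retraction $\pi:\Hom(X,\Ubar)\to\Lambda$ and extend it $\QQ$-linearly. Define an endomorphism $M'$ of $\Lambda_\QQ$ by $M'u=\pi(u\circ M)$. If $u\in\Lambda'$, then $u\circ(d-M)\in\Hom(X,\Ubar)$, and applying $\pi$ gives $(d-M')u\in\Lambda$. Provided that $d$ is not an eigenvalue of $M'$, it follows that
\[
[\Lambda':\Lambda]\leq|\det(d-M')|=d^\rho+O_{n,K,S}(d^{\rho-1}).
\]
The error term is uniform because there are finitely many extremal sets $I$ up to isomorphism, and for each we may fix $\pi$ and have only finitely many maps $M$. The finitely many excluded values of $d$ are absorbed in the error term by (a).
\end{proof}

\section{Main Theorem}\label{MainSection}

Let $\phi:\PP^n\to\PP^n$ be a morphism of degree $d\geq2$ defined over $K$. We first attach to $\phi$ the data studied in Section \ref{DiophantineSection}.

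Given a decomposition $\Kbar^{n+1}=\bigoplus_{i\in I}V_i$ into nonzero subspaces, let $\widetilde T=(\Kbar^\times)^I$ be the group of matrices $t$ that act on each $V_i$ by a scalar $t_i$. Let $T$ be its image in $\PGL_{n+1}(\Kbar)$, and put $A=\Aut(\phi)\cap T$.

\begin{dfn}
The decomposition is a \emph{frame} for $\phi$ if the following hold.
\begin{enumerate}[(i)]
\item Both $G_K$ and $\Aut(\phi)$ permute the subspaces $V_i$.
\item The index of $A$ in $\Aut(\phi)$ is at most $J$.
\item For all $i\neq j$ there is an $a\in A$ with $a_i/a_j\neq1$.
\end{enumerate}
\end{dfn}

By (i), the subgroup $A$ is normal in $\Aut(\phi)$ and stable under $G_K$.

\begin{lem}\label{Frames}
Every $\phi$ has a frame $(V_i)$. If $\psi=\phi^f$ is defined over $K$, then $(fV_i)$ is a frame for $\psi$, with group $fAf^{-1}$. The action of $\sigma\in G_K$ on $I$ for this frame is $i\mapsto c_\sigma(\sigma i)$, where $c_\sigma=f^{-1}\sigma(f)$.
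\end{lem}

\begin{proof}
The inverse image of $\Aut(\phi)$ in $\SL_{n+1}(\Kbar)$ is a finite group on which $G_K$ acts by automorphisms. By (F1) it has a characteristic abelian subgroup $B$ of index at most $J$. Take for the $V_i$ the eigenspaces of the distinct characters of $B$ occurring in $\Kbar^{n+1}$. Since $B$ is normal and $G_K$-stable, (i) holds. Since the image of $B$ lies in $A$, so do (ii) and (iii). The remaining assertions follow from $\Aut(\psi)=f\Aut(\phi)f^{-1}$ and $\sigma(fV_i)=fc_\sigma\sigma(V_i)$.
\end{proof}

A frame makes $I$ a $G_K$-set, so $L$, $\Gamma$ and $X$ are defined. Each $V_i$ is defined over $L$. We identify $T$ with $\Hom(X,\Kbar^\times)$ by $t(x)=\prod t_i^{x_i}$. The matrix $\sigma(t)$ acts on $V_{\sigma i}$ by $\sigma(t_i)$, so
\begin{equation}\label{Equivariance}
\sigma(t)(\sigma x)=\sigma(t(x)).
\end{equation}
In particular, $\Hom_\Gamma(X,L^\times)=T\cap\PGL_{n+1}(K)$. Put
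\[
Y=\{x\in X: a(x)=1\text{ for all }a\in A\}.
\]
This subgroup is $\Gamma$-stable. By duality, $X/Y$ is the character group of $A$, and $A$ consists of all $t\in T$ that are trivial on $Y$.

\begin{lem}\label{Admissible}
If $\phi$ has good reduction outside $S$, then $Y$ is $d$-admissible for every frame of $\phi$.
\end{lem}

\begin{proof}
Let $\Phi$ be a lift of $\phi$. For each $i$ choose a nonzero $z_i\in V_i$. As $\Phi(z_i)\neq0$, this vector has a nonzero component in some $V_{M(i)}$. If $a\in\widetilde T$ represents an element of $A$, then $\Phi\circ a=\lambda\,a\circ\Phi$ for some scalar $\lambda$. Evaluating at $z_i$ gives $a_i^d=\lambda a_{M(i)}$ for all $i$. Hence $a((d-M)x)=\lambda^{\sum x_i}=1$ for $x\in X$. This is condition (1).

For condition (2), let $\sigma$ lie in the inertia group of a place $w$ of $\Kbar$ above $v\notin S$, and suppose $\sigma i\neq i$. After a change of coordinates over $K$, we may assume that the identity is a good chart at $v$. The image of $A$ under the character $\eps_i-\eps_{\sigma i}$ is cyclic, and it is nontrivial by (iii). Choose $a\in A$ such that $\zeta=a_i/a_{\sigma i}$ generates it. Then $\zeta$ has the same order as $\eps_i-\eps_{\sigma i}$ has in $X/Y$. By Lemma \ref{PSTLemma} we may represent $a$ by a matrix in $\GL_{n+1}(\Ocal_w)$, whose eigenvalues are then units.

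Choose $z\in V_i\cap L^{n+1}$ with $\|z\|_w=1$, and let $\varpi$ be a uniformizer of $L$ at $w$. Then $\sigma z\in V_{\sigma i}\cap L^{n+1}$ and $\|z-\sigma z\|_w\leq|\varpi|_w$. The identity
\[
(a_i-a_{\sigma i})z=(a-a_{\sigma i})(z-\sigma z)
\]
shows that $|\zeta-1|_w\leq|\varpi|_w<1$. So $\zeta$ has order $p^j$ with $j\geq1$, and $|\zeta-1|_w=|p|_w^{1/((p-1)p^{j-1})}$. Also $|\varpi|_w=|p|_w^{1/e}$, where $e\leq me_v$ is the ramification index of $L$ over $\QQ$ at $w$. Therefore $(p-1)p^{j-1}\leq e\leq me_v$.
\end{proof}

Given a frame, call a twist of $\phi$ \emph{diagonal} if it can be written as $[\phi^f]_K$ with $f^{-1}\sigma(f)\in A$ for all $\sigma\in G_K$.

\begin{prop}\label{Diagonal}
If $\phi$ has good reduction outside $S$, then $\Vcal(\phi,S)$ contains at most $|\Sel(Y)|$ diagonal twists.
\end{prop}

\begin{proof}
Let $[\phi^f]_K\in\Vcal(\phi,S)$ be diagonal, and lift $f$ to $\GL_{n+1}(\Kbar)$. The cocycle $f^{-1}\sigma(f)$ takes values in $\widetilde T=(E_I\otimes_K\Kbar)^\times$. By Shapiro's lemma and Hilbert's Theorem 90, it equals $t^{-1}\sigma(t)$ for some $t\in\widetilde T$. Then $ft^{-1}\in\GL_{n+1}(K)$, so $[\phi^f]_K=[\phi^t]_K$. Since $t$ and $\sigma(t)$ agree on $Y$, formula \eqref{Equivariance} shows that $u=t|_Y$ is $G_K$-equivariant. Thus $u\in\Hom_\Gamma(Y,L^\times)$.

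Let $w$ be a place of $\Kbar$ above $v\notin S$, and let $g$ and $g'$ be good charts at $v$ for $\phi$ and $\phi^t$. By Lemma \ref{PSTLemma} there is a $\lambda\in\Kbar^\times$ such that $\|g'tz\|_w=|\lambda|_w\|gz\|_w$ for all $z$. Taking a nonzero $z\in V_i\cap L^{n+1}$ gives $|t_i/\lambda|_w\in|L^\times|_w$. Hence $|t(x)|_w\in|L^\times|_w$ for all $x\in X$.

Put $\nu=[X:Y]$. It follows that, for each $x\in X$, the ideal generated by $u(\nu x)=t(x)^\nu$ is a $\nu$-th power in $\Ical$. Sending $x$ to its unique $\nu$-th root extends the map $y\mapsto u(y)\Ocal_{L,S}$ to $X$. So $u$ defines a class in $\Sel(Y)$.

Choose such a $t$ for every diagonal twist in $\Vcal(\phi,S)$. If $t$ and $t'$ give the same class in $\Sel(Y)$, then $t'=t_0ta$ in $T$, with $t_0\in T\cap\PGL_{n+1}(K)$ and $a\in A$. Then $[\phi^{t'}]_K=[\phi^t]_K$. So distinct twists give distinct classes.
\end{proof}

Put $W=\Aut(\phi)/A$, a group of order at most $J$ with an action of $G_K$. If $\phi^f$ is defined over $K$, let $\bar c_f:G_K\to W$ be the cocycle $\sigma\mapsto f^{-1}\sigma(f)\bmod A$.

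\begin{lem}\label{FewCocycles}
Suppose that $\phi$ has good reduction outside $S$. As $f$ ranges over the elements with $[\phi^f]_K\in\Vcal(\phi,S)$, at most $D^{O(1)}$ different cocycles $\bar c_f$ occur.
\end{lem}

\begin{proof}
Let $\sigma$ lie in the inertia group of a place $w$ above $v\notin S'$, with residue characteristic $p$. Let $g$ and $g'$ be good charts at $v$ for $\phi$ and $\phi^f$. By Lemma \ref{PSTLemma}, $g'fg^{-1}$ is represented by some $u\in\GL_{n+1}(\Ocal_w)$. The matrix $u^{-1}\sigma(u)$ reduces to the identity and represents $gf^{-1}\sigma(f)g^{-1}$, which has finite order. So this matrix is diagonalizable, and the ratios of its eigenvalues are roots of unity that reduce to $1$. Hence $f^{-1}\sigma(f)$ has $p$-power order. Since $p>J\geq|W|$, we get $\bar c_f(\sigma)=1$.

Applied to $f\in\Aut(\phi)$, this also shows that $\sigma$ acts trivially on $W$. The cocycle $\bar c_f$ and the action of $G_K$ on $W$ therefore define a homomorphism $G_K\to W\rtimes\Aut(W)$ which is unramified outside $S'$ and which determines $\bar c_f$. The target has order $O(1)$, so Lemma \ref{Hermite} applies.
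\end{proof}

The lower bounds come from the power map $\phi_d=(x_0^d:\cdots:x_n^d)$. For $E\in\Ecal$, let $h_d(E)$ and $\omega_d(E)$ be the numbers of elements killed by $d-1$ in $\coker(\Pic\Ocal_S\to\Pic\Ocal_{E,S})$ and in $E^\times/K^\times$, respectively.

\begin{prop}\label{PowerMap}
For every $d\geq2$,
\[
|\Vcal(\phi_d,S)|\geq\sum_{E\in\Ecal}\frac{h_d(E)\,\omega_d(E)}{|\Aut_K(E)|}\,(d-1)^{r(E)}.
\]
\end{prop}

\begin{proof}
Let $E\in\Ecal$. A $K$-basis of $E$ identifies $\PP^n$ with the space of lines in $E$. For $a\in E^\times/K^\times$, let $\phi_{E,a}$ be the morphism $z\mapsto az^d$. In the coordinates given by $E\otimes_K\Kbar\cong\Kbar^{n+1}$ it is $(a_0z_0^d:\cdots:a_nz_n^d)$, so it defines a twist of $\phi_d$. Conjugating it by multiplication by $b\in E^\times$ replaces $a$ by $ab^{1-d}$.

Let $\Jcal$ be the group of invertible fractional ideals of $\Ocal_{E,S}$ modulo those coming from $\Ocal_S$. It is torsion-free, because $E$ is unramified outside $S$. There is an exact sequence
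\[
1\to H\to E^\times/K^\times\to\Jcal\to\coker(\Pic\Ocal_S\to\Pic\Ocal_{E,S})\to1.
\]
The kernel $H$ contains all the torsion of $E^\times/K^\times$. It also contains $\Ocal_{E,S}^\times/\Ocal_S^\times$, with a quotient that embeds in $\Pic\Ocal_S$. So $H$ is finitely generated of rank $r(E)$.

Let $\Sigma_E$ be the group of $a\in E^\times/K^\times$ whose image in $\Jcal$ is a $(d-1)$-th power, taken modulo $(d-1)$-th powers. Extracting the root in $\Jcal$ maps $\Sigma_E$ onto the $(d-1)$-torsion of the cokernel above, with kernel $H/H^{d-1}$. Hence
\[
|\Sigma_E|=h_d(E)\,\omega_d(E)\,(d-1)^{r(E)}.
\]

We claim that $\phi_{E,a}$ has good reduction at $v\notin S$ when $a$ represents an element of $\Sigma_E$. Let $R$ be the localization of $\Ocal_{E,S}$ at $v$. It is a product of semilocal Dedekind domains, so its ideals are principal. After changing $a$ by a $(d-1)$-th power and a scalar, we may therefore assume $a\in R^\times$. In a basis of $R$ over the local ring of $\Ocal_S$ at $v$, the map $z\mapsto az^d$ has integral coefficients. Over the algebraic closure of the residue field, $R$ becomes a product of fields, so the reduced map has no nontrivial zero. This proves the claim.

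Finally, suppose that a $K$-linear isomorphism $f:E\to E'$ conjugates $\phi_{E,a}$ to $\phi_{E',a'}$. Over $\Kbar$, the critical locus of each morphism is the union of the coordinate hyperplanes, so $f$ is given by a monomial matrix. Thus $b=f(1)$ is invertible and $\tau=b^{-1}f$ is an isomorphism of $K$-algebras. Moreover $a'=\tau(a)b^{1-d}$ modulo $K^\times$. It follows that non-isomorphic algebras give different twists, and that at most $|\Aut_K(E)|$ elements of $\Sigma_E$ give the same twist.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{MainThm}]
We may assume that $\Vcal(\phi,S)$ is nonempty and, replacing $\phi$ by a twist, that $\phi$ has good reduction outside $S$. Fix a frame for $\phi$. Choose a representative $\phi^f$, together with $f$, for each element of $\Vcal(\phi,S)$. Put two elements in the same \emph{family} if their cocycles $\bar c_f$ are equal. By Lemma \ref{FewCocycles} there are at most $D^{O(1)}$ families.

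Let $\psi=\phi^f$ and $\psi'=\phi^{f'}$ lie in one family, and put $c_\sigma=f^{-1}\sigma(f)$ and $c'_\sigma=f'^{-1}\sigma(f')$. Then $\psi'=\psi^u$ with $u=f'f^{-1}$, and
\[
u^{-1}\sigma(u)=f\,c'_\sigma c_\sigma^{-1}f^{-1}\in fAf^{-1}.
\]
So every member of the family is a diagonal twist of $\psi$ for the frame $(fV_i)$. Let $Y_\psi$ be the lattice attached to $\psi$ and this frame. It is $d$-admissible by Lemma \ref{Admissible}, and the family has at most $|\Sel(Y_\psi)|$ members by Proposition \ref{Diagonal}. Theorem \ref{SelThm}(a) now gives $|\Vcal(\phi,S)|\leq D^{O(1)}d^\rho$.

The assertion about the power map follows from Proposition \ref{PowerMap}, since $|\Aut_K(E)|\leq(n+1)!$.

It remains to show that $c\geq n/2$ is necessary. Choose two distinct primes congruent to $1$ modulo $2(n+1)$. Let $F'$ be the compositum of the real cyclic fields of degree $n+1$ having these conductors. Its Galois group is $(\ZZ/(n+1)\ZZ)^2$, and the two factors are its only nontrivial inertia groups. Let $F$ be the fixed field of the diagonal. Then $F'/F$ is unramified of degree $n+1$.

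For a prime $p$, take $K=F(\sqrt{-p})$ and $E=F'(\sqrt{-p})$, and let $S$ be the set of infinite places of $K$. Then $E\in\Ecal$, and $r(E)=ns=\rho$ because all places in $S$ are complex. The fields $K$ and $E$ are CM fields with fixed maximal real subfields, so their regulators stay between two positive constants. Also $|\Delta_E|=|\Delta_K|^{n+1}$. The Brauer--Siegel theorem \cite[Chapter XVI]{Lang} says that, for Galois number fields of fixed degree, the class number times the regulator is $|\Delta|^{1/2+o(1)}$. Hence, as $p\to\infty$,
\[
h(E)\geq\frac{|\Pic\Ocal_{E,S}|}{|\Pic\Ocal_S|}=D^{n/2+o(1)}.
\]
For each $p$, let $d\to\infty$ with $h(E)$ dividing $d-1$. If the upper bound holds with exponent $c$, Proposition \ref{PowerMap} gives $D^c\geq h(E)/(n+1)!$. Therefore $c\geq n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LeadingThm}]
If $d-1$ is divisible by $h(E)\omega(E)$ for all $E\in\Ecal$, then $N(d)\geq\kappa(d-1)^\rho$ by Proposition \ref{PowerMap}. This proves the lower bound.

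For the upper bound, divide $\Vcal(\phi,S)$ into families as in the preceding proof. Each family gives $I$ its own Galois action, namely $i\mapsto c_\sigma(\sigma i)$, by Lemma \ref{Frames}. By Theorem \ref{SelThm}(b) and Lemma \ref{FewCocycles}, the families for which this $G_K$-set is not extremal contribute $O_{n,K,S}(d^{\rho-1})$ twists in total.

Suppose that some family gives an extremal set. Then $|I|=n+1$, so the $V_i$ are lines and $W$ acts faithfully on $I$. The homomorphism $G_K\to\Sym(I)$ attached to a family therefore determines $\bar c_f$, and hence the family. For $E\in\Ecal$, exactly $m/|\Aut_K(E)|$ homomorphisms $G_K\to\Sym(I)$ give an algebra isomorphic to $E$. Summing the estimate of Theorem \ref{SelThm}(c) over the extremal families, we obtain
\[
|\Vcal(\phi,S)|\leq mC_1\kappa\,d^\rho+O_{n,K,S}(d^{\rho-1})
\]
uniformly in $\phi$. The theorem follows with $C=mC_1$.
\end{proof}

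\begin{proof}[Proof of Corollary \ref{BoundedCor}]
By Theorem \ref{MainThm}, $N(d)$ is bounded if and only if $\rho=0$. This forces $s=1$, so $K$ is $\QQ$ or imaginary quadratic. If $K=\QQ$ and $s=1$, then $\Ecal=\{\QQ^{n+1}\}$ by Minkowski's theorem, so $\rho=0$ and $D=2$. If $K$ is imaginary quadratic and $s=1$, then $r(E)$ equals $n+1$ minus the number of field factors of $E$. So $\rho=0$ if and only if $\Ecal=\{K^{n+1}\}$.
\end{proof}

\begin{rem}
One cannot always take $C=1$ in Theorem \ref{LeadingThm}. For $n=1$, $K=\QQ$ and $S=\{\infty,3\}$ we have $\Ecal=\{\QQ^2,\QQ(\sqrt{-3})\}$ and $\rho=\kappa=1$. The polynomials $az^d+z$ with $a\in\ZZ[1/3]^\times$ are twists of one another and have good reduction outside $S$. A conjugacy between two of them must fix $0$ and $\infty$, their only fixed points, since these have different multipliers. For odd $d$ they therefore give $2(d-1)$ distinct twists.
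\end{rem}

\begin{rem}
We have not determined the least admissible value of $c$, nor the true growth in $S$ when $K$ and $d$ are both fixed. By the proof of Proposition \ref{PowerMap}, $|\Vcal(\phi_d,S)|\geq|\Ecal|$. So a bound $O_{n,K,d,\epsilon}(D^\epsilon)$ would imply the same bound for the number of extensions of $K$ of degree $n+1$ unramified outside $S$. To our knowledge that problem is open in general.
\end{rem}

\end{document}
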